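\documentclass{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lmax}{L_{\max}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Span}{span}

\title{Optimal Tails for Linear Hashing via Product Moments of the Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random linear hashing has the same expected maximum load as ideal hashing, up to constants, but the known tail bounds near this scale decay at most quadratically. We determine the tail. For $m\ge n$ keys and $n$ bins over $\F_2$, the worst-case probability that some bin receives $T$ keys is
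\[
T^{-\max\{A,0\}+O(1)},\qquad A=\log_2\frac{Tn}{m}-\frac{\log_2 n}{T}.
\]
Over every fixed field $\F_q$ we prove upper and lower bounds of the same form, which match for $T\ge\log_q n$. For semi-random inputs, we remove the union bound over the bins from a theorem of Saks, Srinivasan, and Valieva and obtain the optimal exponent. The proofs apply product moments to the rows of the hash matrix. This turns any tail event into a block source of rows, which we analyze by the polynomial method and by a potential function.
\end{abstract}

\tableofcontents

\section{Introduction}
When $m$ keys are placed independently and uniformly in $n$ bins, some bin receives $T$ keys with probability at most $n(em/(nT))^T$. One of the simplest substitutes for such an ideal hash function is a uniformly random linear map $h:\F_q^u\to\F_q^\ell$, with $n=q^\ell$ bins~\cite{CW}. Its values are guaranteed to be independent only on linearly independent keys, so the usual analysis does not apply. Alon et al.~\cite{ADMPT} asked whether its maximum load $\Lmax$ is nevertheless as small as the ideal one. In expectation this is now known, up to a constant, over every fixed field~\cite{JKZ,KM}. The present paper concerns the upper tail.

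We start from the hashing theorem of Saks, Srinivasan, and Valieva~\cite[Theorem~4.2 and Corollary~4.3]{SSV}. They control one bin through product moments, in the tradition of~\cite{SSS}, and pay a factor of $n$ to pass to the maximum load. We remove this factor, double the quadratic term in their exponent, and prove matching lower bounds. The main step is a tail bound for inputs that have no randomness at all.

\subsection{Linear hashing with worst-case inputs}
Let $P_q(m,n,T)$ be the worst-case probability, over inputs of at most $m$ keys, that $\Lmax\ge T$. For $\kappa>0$, put
\begin{equation}\label{eq:A}
\rho_\kappa:=\frac{m\,n^{\kappa/T}}{nT},
\qquad
A_\kappa:=\log_q\frac1{\rho_\kappa}=\log_q\frac{Tn}{m}-\frac{\kappa\ell}{T}.
\end{equation}
The bound for ideal hashing is then $(e\rho_1)^T$.

For $q=2$, Jaber, Kumar, and Zuckerman~\cite{JKZ} proved that $\Lmax$ exceeds $R$ times the ideal scale with probability $O(R^{-2})$. Bshouty~\cite{Bsh} tuned their potential function and obtained $O(\rho_1^2)$. For general $q$ and $m=n$, the Furstenberg estimate of Kumar and Mon~\cite{KM} gives $O(\rho_{8q/\ln q})$; see~\cite[Table~1]{SSV}. Furstenberg estimates also give two-sided bounds in the dense regime, with failure probability inverse polynomial in the mean load~\cite{DD,Lund}. A \emph{fixed} bin has a much thinner tail, namely $2^{-\log^2T+O(\log T)}$ when $q=2$ and $m=n$~\cite{Bsh}. However, a union bound makes use of this only once $T\ge2^{\sqrt{\ell}}$.

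We show that the correct power of $\rho$ is $\log_qT$. For $q=2$ and $m\ge n$, our main result, Theorem~\ref{thm:main}, states that
\[
P_2(m,n,T)=\min\{1,\rho_1\}^{\log T}\cdot T^{O(1)},
\]
as both an upper and a lower bound. For instance, if $m=n$ and $R>1$ is fixed, then
\[
P_2\Bigl(n,n,R\frac{\log n}{\log\log n}\Bigr)=2^{-(1-1/R+o(1))(\log\log n)^2}.
\]
The previous bound here was $2^{-(2-2/R+o(1))\log\log n}$.

Over $\F_q$ the upper bound holds with $\rho_{\kappa_q}$ in place of $\rho_1$, where
\[
\kappa_q:=\frac{q-1}{\ln q}.
\]
The lower bound holds with a constant $\kappa_q'\ge0.4\kappa_q$, and $\kappa'_q/\kappa_q\to1$ as $q\to\infty$. In particular, for fixed $q$, $m=n$, and $\ell\le T\le n$, the tail is $q^{-\log_q^2T+O(\log T)}$. Thus the heaviest bin has the same worst-case tail as a single bin, up to a factor $T^{O(1)}$.

Two gaps remain. We do not determine the best $\kappa$ for an individual $q\ge3$, which for $m\ge n$ matters only when $T=o(\log n)$. For $m<n$, our two bounds differ in $\kappa$ and in the base of the power (Corollary~\ref{cor:sparse}).

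\subsection{Linear hashing under input randomness}
Following~\cite{CG,CMV,SSV}, suppose that the keys arrive in sequence and that each takes any given value with conditional probability at most $p$. In a suitable range of parameters, \cite[Corollary~4.3]{SSV} gives
\begin{equation}\label{eq:SSV}
\Pr[\Lmax\ge\alpha m/n]\le Cn\,\alpha^C(np)^{\log_q\alpha}q^{-\frac12\log_q^2\alpha}.
\end{equation}
Let $\alpha$ be a power of $q$, and suppose that $np\le1$ and $\alpha/(np)\ge Cq\ell$. Corollary~\ref{cor:block} then gives
\begin{equation}\label{eq:new}
\Pr[\Lmax\ge\alpha m/n]\le \alpha^C(np)^{\log_q\alpha}q^{-\log_q^2\alpha}+ne^{-c\alpha m/n},
\end{equation}
and it covers other values of $\alpha$ as well. The first term is optimal up to the factor $\alpha^C$. The second is a Chernoff term of the kind present in ideal hashing. It is dominated by the first once $\alpha m/n\ge C\bigl(\ln n+\log_q\alpha\cdot\ln\frac{\alpha}{np}\bigr)$. We do not treat the more general span-hit hypothesis of~\cite{SSV}.

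\subsection{Product moments over the rows}
The arguments of~\cite{SSV,Bsh} sample a tuple of keys. We instead sample a tuple of linear combinations of the \emph{rows} of the hash matrix. The event $\{\Lmax\ge T\}$ is invariant under row operations. We show that any such event of probability at least $t^{-J}$ supports, after $J-1$ rows are deleted, a distribution in which each row has high min-entropy given the previous ones. Deleting these rows multiplies the mean load by $q^{J-1}$. A tail bound therefore follows from a bound on the \emph{typical} maximum load of a matrix with weakly random rows.

We prove two such bounds. The first uses the method of multiplicities~\cite{DKSS,KLSS}, which was brought to hashing in~\cite{DD}. To our knowledge, the device of making a polynomial vanish everywhere, and to higher order on the keys, is due to Kumar and Mon~\cite{KM}. The second combines the exponential potential of~\cite{JKZ} with the leftover hash lemma for block sources~\cite{CMV}. Our lower bounds combine rank defect, as in~\cite{Bsh}, with Kakeya-type sets. They use the quadratic construction of Mockenhaupt and Tao~\cite{MT} and the splitting of coordinates into blocks from~\cite{KLSS}.

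\section{Preliminaries}
We write $\log$ for $\log_2$ and $x^+$ for $\max\{x,0\}$. The letters $C,c$ denote positive absolute constants that may change from line to line. Subscripts indicate dependence on a parameter. Throughout, $q$ is a prime power and $n=q^\ell$ with $\ell\ge1$.

\subsection{Loads}
It is useful to allow fractional keys. An \emph{input of mass at most $m$} is a function $w:\F_q^u\to[0,1]$ with $\sum_xw(x)\le m$. For a $k\times u$ matrix $M$, let
\[
\Lmax(M):=\max_{y\in\F_q^k}\ \sum_{x:\,Mx=y}w(x).
\]
Invertible row operations preserve $\Lmax(M)$, and deleting rows cannot decrease it. Formally, $P_q(m,n,T)$ is the supremum of $\Pr[\Lmax(M)\ge T]$ over all $u$ and all such $w$, for a uniform $\ell\times u$ matrix $M$. Our lower bounds use only sets of keys, that is, $\{0,1\}$-valued inputs.

\subsection{Block sources}
\begin{definition}[\cite{CG,CMV}]
A random sequence $R_1,\dots,R_m\in\F_q^u$ is a \emph{$p$-pointwise block source} if $\Pr[R_i=x\mid R_{<i}]\le p$ always holds, for all $i$ and $x$.
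\end{definition}

\begin{definition}
A random $k\times u$ matrix with rows $a_1,\dots,a_k$ is a \emph{$(t_1,\dots,t_k)$-source} if $\Pr[a_i=v\mid a_{<i}]\le t_iq^{-u}$ always holds, for all $i$ and $v$.
\end{definition}

Necessarily $t_i\ge1$. We may \emph{pad} a source by appending independent uniform columns, and append zero coordinates to the keys. This makes $u$ as large as we wish and changes neither the $t_i$ nor the loads.

\subsection{Multiplicities}
The Hasse derivatives of a polynomial $F$ are defined by $F(X+Z)=\sum_jF^{(j)}(X)Z^j$. The multiplicity $\mult(F,a)$ is the least $|j|$ such that $F^{(j)}(a)\ne0$. By~\cite[Lemma~5 and Proposition~6]{DKSS}, for every polynomial map $\gamma$,
\begin{equation}\label{eq:mult}
\mult(F^{(j)},a)\ge\mult(F,a)-|j|,
\qquad
\mult(F\circ\gamma,x)\ge\mult(F,\gamma(x)).
\end{equation}
The proof of the multiplicity Schwartz--Zippel lemma~\cite[Lemma~8]{DKSS} gives the following variant.

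\begin{lemma}\label{lem:SZ}
Let $H\in\F[Y_1,\dots,Y_k]$ be nonzero, and let $Y^e$ be its monomial with $(e_k,\dots,e_1)$ lexicographically largest. If a finitely supported random point $b\in\F^k$ satisfies $\Pr[b_i=v\mid b_{<i}]\le p_i$ for all $i$ and $v$, then $\E\mult(H,b)\le\sum_ie_ip_i$.
\end{lemma}
\begin{proof}
We use induction on $k$; the case $k=0$ is trivial. Let $H_*(Y_{<k})$ be the coefficient of $Y_k^{e_k}$ in $H$. Fix $b_{<k}$, and choose $j$ with $|j|=\mult(H_*,b_{<k})$ and $H_*^{(j)}(b_{<k})\ne0$. Then $g(Y_k):=H^{(j,0)}(b_{<k},Y_k)$ has degree exactly $e_k$, and~\eqref{eq:mult} gives
\[
\mult(H,b)\le\mult(H_*,b_{<k})+\mult(g,b_k).
\]
The last term has conditional expectation at most $e_kp_k$. The induction hypothesis applies to $H_*$.
\end{proof}

\subsection{Relative entropy}
We measure the relative entropy $\KL$ in nats. We use its chain rule and convexity, Pinsker's inequality $\|\nu-\mu\|_{\rm TV}\le\sqrt{\KL(\nu\|\mu)/2}$, and two consequences of Jensen's inequality:
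\begin{equation}\label{eq:KL}
\E_\nu\ln f\le\ln\E_\mu f+\KL(\nu\|\mu)\quad(f>0),
\qquad
\KL(\nu\|\mu)\le\ln\bigl(1+\chi^2(\nu\|\mu)\bigr).
\end{equation}

\section{From Tail Events to Block Sources}\label{sec:rows}
This section proves the reduction behind all our upper bounds. Lemma~\ref{lem:step} uses product moments to show that there are many ways to choose one row without making an invariant event much less likely. Lemma~\ref{lem:rows} repeats this choice row by row. A set of matrices is called \emph{invariant} if it is closed under invertible row operations.

\begin{lemma}\label{lem:step}
Let $E$ be an invariant set of $r\times u$ matrices, and let $U$ be a uniform $r\times u$ matrix with first row $U_1$. Suppose that $\pi:=\Pr[U\in E]>0$, and let $0<\eps<1$. Then the density $\gamma$ of the set
\[
V:=\{v\in\F_q^u:\ \Pr[U\in E\mid U_1=v]\ge(1-\eps)\pi\}
\]
satisfies
\begin{equation}\label{eq:step}
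\gamma\ge\pi^{1/s}\,(\eps-q^{s-1-r})\quad(s=1,\dots,r),
\qquad\qquad
\frac1\gamma-1\le\frac{2^{1-r}}{\pi\eps^2}.
\end{equation}
\end{lemma}

\begin{proof}
The set $V$ is nonempty by averaging. Let $Y$ be the fraction of nonzero $z\in\F_q^r$ for which $zU\in V$. Every nonzero $z$ is the first row of an invertible matrix. By invariance, $zU$ and $U_1$ therefore have the same distribution given $U\in E$. The definition of $V$ gives $\Pr[U_1\notin V\mid U\in E]\le(1-\gamma)(1-\eps)$, so
\begin{equation}\label{eq:meanY}
\E[Y\mid U\in E]\ge\gamma+\eps(1-\gamma)\ge\eps .
\end{equation}

Sample $z_1,\dots,z_s$ independently and uniformly among the nonzero vectors. Consider the event that they are linearly independent and that $z_jU\in V$ for all $j$. Its probability is at most $\gamma^s$, because linearly independent combinations of the rows of $U$ are independent and uniform. On the other hand, the span of at most $s-1$ vectors contains at most a $q^{s-1-r}$ fraction of the nonzero vectors. Given $U$, the event thus has probability at least $((Y-q^{s-1-r})^+)^s$. Jensen's inequality and~\eqref{eq:meanY} yield
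\[
\gamma^s\ge\pi\bigl((\eps-q^{s-1-r})^+\bigr)^s,
\]
which is the first bound.

For the second bound, $zU$ and $z'U$ are independent unless $z$ and $z'$ are proportional. Hence
\[
\pi\eps^2(1-\gamma)^2\le\E(Y-\gamma)^2\le\gamma(1-\gamma)\frac{q-1}{q^r-1}\le\gamma(1-\gamma)2^{1-r},
\]
where the first inequality again uses~\eqref{eq:meanY}.
\end{proof}

\begin{lemma}\label{lem:rows}
Let $1\le J\le\ell$ be an integer and let $t\ge2$. Put $k:=\ell-J+1$ and $B:=1+J/\ln t$. Let $E$ be an invariant set of $\ell\times u$ matrices of density at least $t^{-J}$. Then there is a $(t_1,\dots,t_k)$-source, each outcome of which consists of the first $k$ rows of a member of $E$, such that
\[
\sum_{i=1}^k\sqrt{t_i-1}\le C\sqrt t\,B,
\qquad
\sum_{i=1}^k(t_i-1)\le CtB.
\]
\end{lemma}

\begin{proof}
We choose the rows in order. When $r$ rows remain, for $r=\ell,\ell-1,\dots,J$, the completions of the current prefix to a member of $E$ form an invariant set of $r\times u$ matrices. Let $\pi$ be its density. Choose the next row uniformly from the set $V$ of Lemma~\ref{lem:step}, with
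\[
\eps=\eps_r:=\min\{3/4,\ 12J^2/r^2\}.
\]
This multiplies $\pi$ by at least $1-\eps_r\ge e^{-2\eps_r}$. Since $\sum_{r\ge J}\eps_r\le\frac34(3J+1)+3J\le6J$, at all times
\[
\pi\ge\tau^{-J},\qquad \tau:=e^{12}t.
\]
In particular, the final prefix extends to a member of $E$.

The row chosen with $r$ rows remaining takes each value with conditional probability at most $q^{-u}/\gamma$. We bound $1/\gamma-1$ by a deterministic number $\xi_r$, in three ranges.
\begin{itemize}
\item If $J\le r\le4J$, then $\eps_r=3/4$. Taking $s=r$ in~\eqref{eq:step} allows $\xi_r:=4\tau^{J/r}$.
\item If $4J<r\le4J\log\tau$, take $s=\lceil r/2\rceil>2J$. Then $q^{s-1-r}\le2^{-(r+1)/2}\le6/r^2\le\eps_r/2$. Hence $1/\gamma\le(r/J)^2\sqrt\tau$, which allows $\xi_r:=16\sqrt\tau\log^2\tau$.
\item If $r>4J\log\tau$, then $1/\pi\le2^{r/4}$ and $\eps_r\ge12/r^2$. The second bound in~\eqref{eq:step} allows $\xi_r:=r^42^{-3r/4}$.
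\end{itemize}
Set $t_i:=1+\xi_{\ell-i+1}$. In the first range $J/r\le1-(r-J)/(4J)$, so
\[
\sum_r\sqrt{\xi_r}
\le2\sqrt\tau\sum_{j\ge0}\tau^{-j/(8J)}+16J\tau^{1/4}\log^2\tau+C
\le C\sqrt\tau\Bigl(1+\frac J{\ln\tau}\Bigr)\le C\sqrt t\,B.
\]
The second estimate follows because $\xi_r\le Ct$ in all three ranges.
\end{proof}

\section{Linear Hashing with Worst-Case Inputs}\label{sec:worst}
This section determines the worst-case tail. Theorem~\ref{thm:general} is a general upper bound over any finite field, and Theorem~\ref{thm:binary} sharpens its dependence on $n$ when $q=2$. Lemma~\ref{lem:lower} constructs hard inputs. Theorem~\ref{thm:main} combines the three, and Table~\ref{tab:compare} compares it with earlier work.

\subsection{Arbitrary finite fields}

\begin{proposition}\label{prop:poly}
Let $M$ be a $(t_1,\dots,t_k)$-source, and let $w$ be an input of mass at most $m$. For every $\beta>0$,
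\[
\beta\,\E\Lmax(M)\le(e^\beta-1)\frac m{q^k}+(q-1)\sum_{i=1}^kt_i.
\]
\end{proposition}

\begin{proof}
Put $Q:=q^u$, $d:=Q/q$, $\eta:=\beta/(k+1)$, and $\bar L:=\E\Lmax(M)$. Identify the key space with $\F_Q$. The $i$-th row of $M$ is then the map $x\mapsto\Tr(a_ix)$ for a unique $a_i\in\F_Q$, where
\[
\Tr(a_iX)=a_iX+a_i^qX^q+\dots+a_i^dX^d .
\]
Let $b:=(a_1^d,\dots,a_k^d)$ be the vector of coefficients of $X^d$. The map $a\mapsto a^d$ is a bijection of $\F_Q$, so $\Pr[b_i=v\mid b_{<i}]\le t_i/Q$.

Define $f(x,y):=1+\eta\,w(x)\one_{\{y=0\}}$ on $\F_Q\times\F_q^k$, and let $N$ be a positive integer. Suppose that a nonzero $F\in\F_Q[X,Y_1,\dots,Y_k]$ satisfies
\begin{equation}\label{eq:vanish}
\mult(F,(x,y))\ge Nf(x,y)\qquad\text{for all }(x,y)\in\F_Q\times\F_q^k.
\end{equation}
We claim that $F$ contains a monomial $X^{e_0}Y^e$ with
\begin{equation}\label{eq:monomial}
e_0+\sum_{i=1}^k\frac{Q+(q-1)t_i}{q}\,e_i\ge N(Q+\eta\bar L).
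\end{equation}

To see this, give $X$ weight $1$ and each $Y_i$ weight $d$. Let $D$ be the weighted degree of $F$. Let $H(Y)$ be obtained from the part of $F$ of weighted degree $D$ by setting $X=1$; it is nonzero. Fix an outcome of $M$ and a heaviest bin $c$. Put $\sigma:=\mult(H,b)$, and choose $j$ with $|j|=\sigma$ and $H^{(j)}(b)\ne0$. The polynomial
\[
g(X):=F^{(0,j)}\bigl(X,\Tr(a_1X)-c_1,\dots,\Tr(a_kX)-c_k\bigr)
\]
has degree at most $D-d\sigma$. Its coefficient of $X^{D-d\sigma}$ is $H^{(j)}(b)$, so $g\ne0$. By~\eqref{eq:mult} and~\eqref{eq:vanish}, $\mult(g,x)\ge Nf(x,Mx-c)-\sigma$ for every $x\in\F_Q$. Summing over $x$ gives $N(Q+\eta\Lmax(M))-Q\sigma\le D-d\sigma$, that is,
\[
N\bigl(Q+\eta\Lmax(M)\bigr)\le D+(Q-d)\mult(H,b).
\]
We take expectations and apply Lemma~\ref{lem:SZ}. If $Y^e$ is the leading monomial of $H$, then $F$ contains $X^{e_0}Y^e$ with $D=e_0+d|e|$, and
\[
N(Q+\eta\bar L)\le e_0+d|e|+\frac{q-1}q\sum_it_ie_i .
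\]
This is~\eqref{eq:monomial}.

By the claim, the number of monomials that violate~\eqref{eq:monomial} is at most the number of linear conditions in~\eqref{eq:vanish}. As $N\to\infty$, these two numbers are asymptotic to $N^{k+1}/(k+1)!$ times
\[
\frac{q^k(Q+\eta\bar L)^{k+1}}{\prod_i\bigl(Q+(q-1)t_i\bigr)}
\qquad\text{and}\qquad
\sum_{x,y}f(x,y)^{k+1},
\]
respectively. Since $(1+\eta w(x))^{k+1}\le e^{\beta w(x)}\le1+(e^\beta-1)w(x)$, the last sum is at most $Qq^k+(e^\beta-1)m$. Dividing by $Qq^k$, we obtain
\[
\Bigl(1+\frac{\eta\bar L}Q\Bigr)^{k+1}
\le\Bigl(1+\frac{(e^\beta-1)m}{Qq^k}\Bigr)\prod_{i=1}^k\Bigl(1+\frac{(q-1)t_i}Q\Bigr).
\]
By padding, this holds for arbitrarily large $Q$ with all other quantities unchanged. Comparing the terms of order $1/Q$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:general}
Let $J\ge1$ be an integer, let $t\ge2$ and $\beta>0$, and put $B:=1+J/\ln t$. If
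\[
\beta T>(e^\beta-1)\frac{q^{J-1}m}{n}+(q-1)(\ell+CtB),
\]
then $P_q(m,n,T)\le t^{-J}$.
\end{theorem}

\begin{proof}
If $J>\ell$, the hypothesis forces $T>m$, and there is nothing to prove. Otherwise, suppose that the invariant event $\{\Lmax\ge T\}$ has probability at least $t^{-J}$ for some input. Lemma~\ref{lem:rows} gives a source with $k=\ell-J+1$ rows and $\sum_it_i\le\ell+CtB$. Every outcome of this source has $\Lmax\ge T$. This contradicts Proposition~\ref{prop:poly}.
\end{proof}

For ideal hashing into $n/q^{J-1}$ bins, the Chernoff bound is nontrivial once $\beta T>(e^\beta-1)q^{J-1}m/n+\ln(n/q^{J-1})$. Informally, then, each factor of $t$ in the failure probability costs a factor of $q$ in the number of bins.

\subsection{The binary field}
For $q=2$, the term $\ell$ in Theorem~\ref{thm:general} can be lowered to the ideal value $\ln n=\ell\ln2$. This is what makes the bound sharp at the scale $\log n/\log\log n$.

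\begin{proposition}\label{prop:binary}
Let $q=2$, let $w$ have mass at most $m$, and let $M$ be a $(1+\xi_1,\dots,1+\xi_k)$-source with $\Lmax(M)\ge T$ for every outcome. Let $s\ge0$ be an integer with $2^s\ge8\sum_i\xi_i$. For $\beta>0$ and $\Lambda:=(e^\beta-1)m/2^k$,
\[
\beta T\le k\ln2+4\Lambda+2\sum_{r=0}^{s-1}2^r\sum_{i=1}^k\ln(1+2^{-r}\xi_i).
\]
\end{proposition}

\begin{proof}
By padding, assume that $u\ge s$. Choose a uniformly random basis $v_1,\dots,v_u$ of $\F_2^u$, independent of $M$, and put $W_r:=\Span(v_{r+1},\dots,v_u)$. Let $\mathcal F_r$ denote the tuple consisting of the basis and the vectors $Mv_{r+1},\dots,Mv_u$. Let $d_r$ be the relative entropy of the law of $\mathcal F_r$ with respect to its law when $M$ is uniform. We first show that
\begin{equation}\label{eq:LHL}
d_r\le\sum_{i=1}^k\ln(1+2^{-r}\xi_i).
\end{equation}
Condition on the rows before the $i$-th row $a_i$, and put $\psi(x):=\E(-1)^{a_i\cdot x}$. By Parseval's identity and the source condition, $\sum_{x\ne0}\psi(x)^2\le\xi_i$. The restriction of $a_i$ to $W_r$ has $\chi^2$-divergence $\sum_{x\in W_r\setminus\{0\}}\psi(x)^2$ from uniform. Each nonzero $x$ lies in $W_r$ with probability at most $2^{-r}$. By~\eqref{eq:KL} and concavity, the expected relative entropy of this restriction is at most $\ln(1+2^{-r}\xi_i)$. Conditioning only on the restrictions of the earlier rows cannot increase it, by convexity. The chain rule now gives~\eqref{eq:LHL}.

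Next, for a coset $\Gamma$ of $W_r$, define
\[
Z(\Gamma):=2^{-k}\sum_{y\in\F_2^k}\exp\Bigl(\beta\sum_{x\in\Gamma,\ Mx=y}w(x)\Bigr),
\qquad
\Psi_r:=\sum_{\Gamma}\ln Z(\Gamma)\ge0,
\]
where the last sum is over all $2^r$ cosets. Translating the bins does not change $Z(\Gamma)$, so $\Psi_r$ is determined by $\mathcal F_r$. At the two extremes,
\begin{equation}\label{eq:ends}
\Psi_0\ge\beta T-k\ln2,
\qquad
\Psi_u=\sum_x\ln\Bigl(1+\frac{e^{\beta w(x)}-1}{2^k}\Bigr)\le\Lambda .
\end{equation}

A coset $\Gamma=x_0+W_r$ is the union of $\Gamma_0=x_0+W_{r+1}$ and $\Gamma_1=\Gamma_0+v_{r+1}$. For $j\in\{0,1\}$, the function
\[
G_j(y):=\exp\Bigl(\beta\sum_{x\in W_{r+1},\ Mx=y}w(x_0+jv_{r+1}+x)\Bigr)
\]
is determined by $\mathcal F_{r+1}$ and has mean $Z(\Gamma_j)$. Moreover, $Z(\Gamma)=2^{-k}\sum_yG_0(y)G_1(y+Mv_{r+1})$. If $Mv_{r+1}$ were uniform given $\mathcal F_{r+1}$, the conditional mean of $Z(\Gamma)$ would therefore be $Z(\Gamma_0)Z(\Gamma_1)$. Let $\Delta_r\ge0$ be the relative entropy from uniform of the actual conditional law of $Mv_{r+1}$. Applying~\eqref{eq:KL} to each coset gives
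\begin{equation}\label{eq:recursion}
\E[\Psi_r\mid\mathcal F_{r+1}]\le\Psi_{r+1}+2^r\Delta_r,
\qquad
\E\Delta_r=d_r-d_{r+1}\le d_r .
\end{equation}

For a uniform matrix, \eqref{eq:recursion} holds with every $\Delta_r=0$, so $\E\Psi_s\le\Lambda$. The event $\mathcal A:=\{\Psi_s\le4\Lambda\}$ then has probability at least $3/4$. For our source, \eqref{eq:LHL} gives $d_s\le1/8$, so $\Pr[\mathcal A]\ge1/2$ by Pinsker's inequality. The event $\mathcal A$ is determined by $\mathcal F_{r+1}$ for each $r<s$. Hence~\eqref{eq:ends} and~\eqref{eq:recursion} imply
\[
(\beta T-k\ln2)\Pr[\mathcal A]\le\E[\one_{\mathcal A}\Psi_0]\le4\Lambda\Pr[\mathcal A]+\sum_{r<s}2^rd_r .
\]
Dividing by $\Pr[\mathcal A]$ and using~\eqref{eq:LHL} completes the proof.
\end{proof}

\begin{theorem}\label{thm:binary}
Let $q=2$, and let $J,t,\beta,B$ be as in Theorem~\ref{thm:general}. If
\[
\beta T>4(e^\beta-1)\frac{2^{J-1}m}n+\ln n+CtB\log(2B),
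\]
then $P_2(m,n,T)\le t^{-J}$.
\end{theorem}

\begin{proof}
We argue as for Theorem~\ref{thm:general}, using Proposition~\ref{prop:binary} with $\xi_i=t_i-1$ and the least permitted $s$. By Lemma~\ref{lem:rows}, $2^s\le CtB$. It remains to bound the double sum. Since $\ln(1+x)\le\sqrt x$, the terms with $2^r\le t$ contribute at most
\[
\sum_{2^r\le t}2^{r/2}\sum_i\sqrt{\xi_i}\le CtB.
\]
Since $\ln(1+x)\le x$, each other value of $r$ contributes at most $\sum_i\xi_i\le CtB$. There are at most $C\log(2B)$ such values.
\end{proof}

\subsection{Lower bounds}
Our hard inputs are assembled from small sets that meet a translate of every linear graph in many points.

\begin{definition}
A triple $(b,g,\theta)$, with integers $b\ge0$, $g\ge1$ and with $1/q\le\theta\le1$, is \emph{admissible} if the following holds for every $s\ge0$. There are sets $Y_x\subseteq\F_q^s$, for $x\in\F_q^b$, each of density at most $\theta^s$, such that for every linear $\varphi:\F_q^b\to\F_q^s$, some $c\in\F_q^s$ satisfies $\varphi(x)+c\in Y_x$ for at least $g$ values of $x$.
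\end{definition}

The triples $(0,1,1)$ and $(0,1,1/q)$ are admissible: take $Y_0=\F_q^s$ and $Y_0=\{0\}$, respectively. Two further triples come from quadratic maps.
\begin{enumerate}[label=(\alph*)]
\item The triple $(1,\,q-1,\,\lceil q/2\rceil/q)$ is admissible. For $x\ne0$, the set $\{ax+a^2:a\in\F_q\}$ has $\lceil q/2\rceil$ elements. Let $Y_x$ be its $s$-th Cartesian power, and let $Y_0$ be empty. If $\varphi(x)_i=a_ix$, take $c_i=a_i^2$.
\item The triple $(2,\,q^2-\lfloor q^{3/2}\rfloor,\,e^{-\delta})$ is admissible, where $\delta=(1-o(1))/q$ is the relative entropy of $\mathrm{Bernoulli}(q^{-3/2})$ with respect to $\mathrm{Bernoulli}(1/q)$. Identify $\F_q^2$ with $\F_{q^2}$. Let $Y_x$ consist of the vectors with at most $sq^{-3/2}$ coordinates equal to $-x^{q+1}$. Its density is at most $e^{-\delta s}$ by the Chernoff bound. Write $\varphi(x)_i=a_ix^q+a_i^qx$, and take $c_i=a_i^{q+1}$. Then $\varphi(x)_i+c_i=(a_i+x)^{q+1}-x^{q+1}$, which equals $-x^{q+1}$ only for $x=-a_i$. Hence $\varphi(x)+c\notin Y_x$ for at most $q^{3/2}$ values of $x$.
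\end{enumerate}
Let $\kappa_q'$ be the larger of the two values of $g\log_q(1/\theta)$ given by (a) and (b). Then $\kappa_2'=1$. By (a), $\kappa_q'\ge\ln(3/2)\,\kappa_q>0.4\kappa_q$. By (b), $\kappa_q'/\kappa_q\to1$ as $q\to\infty$.

\begin{lemma}\label{lem:lower}
Let $(b,g,\theta)$ be admissible, let $G\ge1$ and $0\le J\le\ell$ be integers, and put $K:=b+\lceil\log_qG\rceil$. There is a set of at most $q^bG\,q^{\ell-J}\theta^{\lfloor(\ell-J)/G\rfloor}$ keys for which
\[
\Pr[\Lmax\ge gG]\ge\tfrac14q^{-JK}.
\]
\end{lemma}

\begin{proof}
Choose distinct $z_1,\dots,z_G\in\F_q^{K-b}$ and disjoint sets $I_1,\dots,I_G\subseteq[\ell-J]$ of size $s=\lfloor(\ell-J)/G\rfloor$. The set
\[
S:=\bigcup_{j=1}^G\bigl\{(x,z_j,y)\in\F_q^b\times\F_q^{K-b}\times\F_q^{\ell-J}:\ y_{I_j}\in Y_x\bigr\}
\]
has at most the stated size. Write $h(x,z,y)=h_1(x,z)+h_2(y)$. The map $h_2$ is injective with probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$. Given this, its image contains that of $h_1$ with probability $q^{-JK}$.

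In that case $h_1=-h_2\circ\varphi$ for a linear map $\varphi$. So $h$ is constant on $\{(x,z,\varphi(x,z)+c):x,z\}$ for every $c$. By admissibility, for each $j$ we can choose $c_{I_j}$ so that $(\varphi(x,z_j)+c)_{I_j}\in Y_x$ for at least $g$ values of $x$. The sets $I_j$ are disjoint, so these choices are compatible, and one bin contains $gG$ keys of $S$.
\end{proof}

\subsection{The tail of the maximum load}
Recall the quantity $A_\kappa$ from~\eqref{eq:A}, and note that $T^{-A_\kappa}=\rho_\kappa^{\log_qT}$.

\begin{theorem}\label{thm:main}
Let $m\ge n$, and let $T$ be an integer with $2\le T\le m$.
\begin{enumerate}[label=(\roman*)]
\item For $q=2$,
\[
T^{-A_1^+-C}\le P_2(m,n,T)\le T^{-A_1+C}.
\]
\item For every prime power $q$,
\[
T^{-A_{\kappa_q'}^+-C_q}\le P_q(m,n,T)\le T^{-A_{\kappa_q}+C}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof Sketch]
For the upper bounds, apply Theorems~\ref{thm:binary} and~\ref{thm:general} with $J=A-O(1)$, with $t$ equal to $T$ or $T/q$, and with $e^\beta q^{J-1}m/n=T$. For the lower bounds, apply Lemma~\ref{lem:lower} with $J=A^++O_q(1)$. The full proof is in Appendix~\ref{app:main}.
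\end{proof}

\begin{table}[t]
\centering\small
\begin{tabular}{c|c|c}
\textbf{Reference / field}&\textbf{Method}&\textbf{Upper bound on $\Pr[\Lmax\ge T]$}\\\hline
Ideal hashing&independent keys&$(e\rho_1)^T$\\[1ex]
\cite{JKZ} / $q=2$&potential&$O\bigl((\log n/\log\log n)^2/T^2\bigr)$\\[1ex]
\cite{Bsh} / $q=2$&tuned potential&$O(\rho_1^2)$\\[1ex]
\cite{KM} / any $q$&Furstenberg sets&$O(\rho_{8q/\ln q})$\\[1ex]
\cite{Bsh,SSV} / any $q$&one bin, union bound&$n\,T^{-\log_qT+O(1)}$\\[1ex]
Theorem~\ref{thm:main} / any $q$&rows, polynomials&$\rho_{\kappa_q}^{\log_qT}\,T^{O(1)}$\\[1ex]
Theorem~\ref{thm:main} / $q=2$&rows, potential&$\rho_1^{\log T}\,T^{O(1)}$ (tight)
\end{tabular}
\caption{Tail bounds for $m=n$ worst-case keys, where $\rho_\kappa=n^{\kappa/T}/T$.}
\label{tab:compare}
\end{table}

\begin{remark}
Fix $q$, and let $m=n\to\infty$. At $T=R\kappa\ln n/\ln\ln n$ with $R$ fixed, $A_\kappa=(1-1/R+o(1))\log_q\ln n$, and $A_\kappa$ increases with $T$. Summing the tail shows that, for every fixed $k$,
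\[
\bigl(\E\Lmax^k\bigr)^{1/k}\le(\kappa+o(1))\frac{\ln n}{\ln\ln n},
\]
with $\kappa=1$ for $q=2$ and $\kappa=\kappa_q$ in general. Conversely, Lemma~\ref{lem:lower} with $J=0$ gives a load of $(\kappa_q'-o(1))\ln n/\ln\ln n$ with probability at least $1/4$. So a factor of order $q/\ln q$ is necessary.
\end{remark}

The next two corollaries are proved in Appendix~\ref{app:cor}. The first drops the assumption $m\ge n$.

\begin{corollary}\label{cor:sparse}
For all $m$ and all integers $2\le T\le m$, we have $P_q(m,n,T)\ge(Cq^2T)^{-A_1^+-2}$. If $A_{\kappa_q}\ge C$, then also
\[
P_q(m,n,T)\le(Cq/T)^{A_{\kappa_q}-C}.
\]
\end{corollary}

The second shows that for large loads the exponent is an integer. It increases by one each time $T$ passes a power of $q$ times the mean load.

\begin{corollary}\label{cor:dense}
Let $0<\eps\le1$, let $m\ge n$, and let $J\ge1$ be an integer. If $T\ge C_\eps q\ell$ and $T\ge(1+\eps)q^{J-1}m/n$, then
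\[
P_q(m,n,T)\le(C_\eps q/T)^J.
\]
If in addition $T$ is an integer with $T\le\min\{m,q^Jm/n\}$, then $P_q(m,n,T)\ge\frac14(qT)^{-J}$.
\end{corollary}

\section{Linear Hashing with Random Inputs}\label{sec:random}
We now let the keys $R_1,\dots,R_m$ form a $p$-pointwise block source that is independent of $h$. Write $L_y:=|\{i:h(R_i)=y\}|$ and $\Lmax:=\max_yL_y$. Theorem~\ref{thm:block} reduces this model to a worst-case fractional input of mass $1/p$. Corollary~\ref{cor:block} is the resulting improvement of~\eqref{eq:SSV}.

\begin{theorem}\label{thm:block}
For all $0<\lambda<T$,
\[
\Pr[\Lmax\ge T]\le P_q\Bigl(\frac1p,\ n,\ \frac\lambda{mp}\Bigr)+n\,e^{-\lambda}\Bigl(\frac{e\lambda}T\Bigr)^T.
\]
\end{theorem}

\begin{proof}
Define
\[
w(x):=\frac1{mp}\sum_{i=1}^m\Pr[R_i=x\mid R_{<i}],
\qquad
\Lambda_y:=mp\sum_{x:\,h(x)=y}w(x).
\]
The random function $w$ takes values in $[0,1]$, has mass $1/p$, and is independent of $h$. Conditioning on it shows that $\Pr[\max_y\Lambda_y\ge\lambda]$ is at most the first term.

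Now fix $h$ and $y$, and put $X_i:=\one_{\{h(R_i)=y\}}$ and $\mu_i:=\E[X_i\mid R_{<i}]$. Then $\Lambda_y=\sum_i\mu_i$. For $\beta>0$ we have $\E[e^{\beta X_i}\mid R_{<i}]\le\exp((e^\beta-1)\mu_i)$, and so $\E\exp(\beta L_y-(e^\beta-1)\Lambda_y)\le1$. With $e^\beta=T/\lambda$, Markov's inequality gives
\[
\Pr[L_y\ge T,\ \Lambda_y<\lambda]\le e^{-\lambda}(e\lambda/T)^T.
\]
Summing this over the bins gives the second term.
\end{proof}

\begin{corollary}\label{cor:block}
Let $0<\eps\le1$, let $np\le1$, and let $J\ge1$ be an integer. If $\alpha\ge(1+\eps)q^{J-1}$ and $\alpha/(np)\ge C_\eps q\ell$, then
\[
\Pr[\Lmax\ge\alpha m/n]\le\Bigl(\frac{C_\eps q\,np}{\alpha}\Bigr)^J+n\,e^{-c_\eps\alpha m/n}.
\]
Conversely, let $1\le J\le\ell$ and $K>J$ be integers, $\alpha=q^J$, and $p=1/(q^{\ell-J+K}-1)$. For some $p$-pointwise block source, the probability is at least $\frac14\bigl(np/(2\alpha)\bigr)^J$.
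\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:block} with $T=\alpha m/n$ and $\lambda=T/\sqrt{1+\eps}$. Its second term is at most $ne^{-c_\eps T}$. Its first term has mass $1/p\ge n$ and threshold
\[
\frac{\alpha}{np\sqrt{1+\eps}}\ge\sqrt{1+\eps}\ \frac{q^{J-1}}{np}.
\]
So Corollary~\ref{cor:dense} applies, with $\sqrt{1+\eps}-1$ in place of $\eps$.

For the converse, let the keys be independent and uniform on $\F_q^{\ell-J+K}\setminus\{0\}$. As in the proof of Lemma~\ref{lem:lower}, $h$ has rank $\ell-J$ with probability at least $\frac14q^{-JK}$. In that case only $n/\alpha$ bins can be occupied, so $\Lmax\ge\alpha m/n$. Finally, $q^{-K}\ge np/(2\alpha)$.
\end{proof}

Taking $\eps=1$ and $\alpha=q^J$ gives~\eqref{eq:new}, because $(Cq)^J\le\alpha^{1+\log C}$.

\section*{AI methodology}
The results, proofs, and text of this paper were produced by an AI system. They have not been independently refereed.

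\appendix
\section{Deferred Proofs of Section~\ref{sec:worst}}
Throughout this appendix, $a:=\log_q(Tn/m)$, so that $A_\kappa=a-\kappa\ell/T$. Also, $C_0$ denotes a constant for which Theorems~\ref{thm:general} and~\ref{thm:binary} both hold, and $C_1$ is a sufficiently large integer depending only on $C_0$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
Since $m\ge n$, we have $A_\kappa\le a\le\log_qT$.

\paragraph{Upper bounds.}
Let $\kappa=1$ in (i) and $\kappa=\kappa_q$ in (ii). Put $A:=A_\kappa$ and $J:=\lfloor A\rfloor-C_1$. If $J<1$, the claimed bound is at least $1$ for $C\ge C_1+2$. Assume therefore that $J\ge1$. Define $\beta$ by $e^\beta q^{J-1}m/n=T$, so that
\begin{equation}\label{eq:beta}
\beta T=(A-J+1)\,T\ln q+\kappa\ell\ln q .
\end{equation}

In (i), take $t=T$. Then $J\le\log t$, so $B<3$. By~\eqref{eq:beta},
\[
\beta T\ge C_1T\ln2+\ln n>4T+\ln n+3C_0T\log6 .
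\]
Theorem~\ref{thm:binary} gives $P_2\le T^{-J}\le T^{-A+C_1+1}$.

In (ii), take $t=T/q$. Then $t\ge q^{J}\ge2$, so again $B<3$. By~\eqref{eq:beta},
\[
\beta T\ge C_1T\ln2+(q-1)\ell>T+(q-1)\ell+3C_0T.
\]
Theorem~\ref{thm:general} gives $P_q\le(q/T)^J\le T^{1-J}\le T^{-A+C_1+2}$, where we used $q^J\le T$.

\paragraph{Lower bounds.}
Since $\kappa_2'=1$, it suffices to treat (ii). Let $(b,g,\theta)$ be the triple that attains $\kappa:=\kappa'_q$. Then $b\le2$, $\kappa\le g\le q^b$, and $\theta=q^{-\kappa/g}$. Take $G=\lceil T/g\rceil$, so that $G\le T$ and $T\le gG\le T+g$. For $0\le J\le\ell$, the set in Lemma~\ref{lem:lower} has size at most
\[
q^{3}\,T\,q^{\ell-J-\kappa(\ell-J)/(T+g)}.
\]
Because $\kappa\le g$, this is at most $m$ provided that
\[
J\,\frac T{T+g}\ge a+3-\frac{\kappa\ell}{T+g},
\qquad\text{that is,}\qquad
J\ge A_\kappa+3+\frac{g(a+3)}T .
\]
Since $a\le T$, the choice $J:=\lceil A_\kappa^+\rceil+3+4g$ suffices. If $J\le\ell$, the lemma gives $P_q\ge\frac14q^{-JK}$.

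If $J>\ell$, take instead any $T$ keys in $\F_q^K$, which is possible because $q^K\ge gG\ge T$. The map $h$ vanishes on $\F_q^K$ with probability $q^{-\ell K}\ge q^{-JK}$, so the same bound holds.

Finally, $q^K\le q^3T$ and $J\le\log_qT+O_q(1)$. Hence $\frac14q^{-JK}\ge\frac14T^{-J}q^{-3J}\ge T^{-A_\kappa^+-C_q}$. \qed

\subsection{Proofs of Corollaries~\ref{cor:sparse} and~\ref{cor:dense}}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
For the lower bound, use the triple $(0,1,1/q)$ with $G=T$ and $J:=\lceil(A_1^++1)T/(T-1)\rceil$. The set in Lemma~\ref{lem:lower} has size at most $Tq^{\ell-J-(\ell-J)/T+1}\le m$. Treating the case $J>\ell$ as above, we get $P_q\ge\frac14(qT)^{-J}$. The claim follows from $J\le(A_1^++1)(1+2/T)+1$ and $(qT)^{2/T}\le3q$.

For the upper bound, put $A:=A_{\kappa_q}$ and $t:=T/q$. We may assume that $A\ge C_1+2$ and $t\ge2$, since the bound is trivial for $T\le Cq$. Let
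\[
J:=\Bigl\lfloor\frac{A-C_1}{1+C_1/\ln t}\Bigr\rfloor,
\]
so that $A-J\ge C_1B$. If $J\ge1$, choose $\beta$ as in~\eqref{eq:beta}. Then
\[
\beta T\ge C_1BT\ln2+(q-1)\ell>T+(q-1)\ell+C_0TB,
\]
and Theorem~\ref{thm:general} gives $P_q\le t^{-J}$. This also holds when $J=0$. Since $J\ge(A-C_1)(1-C_1/\ln t)-1$, we obtain
\[
P_q\le t^{-(A-C_1-1)}e^{C_1(A-C_1)}\le(e^{2C_1}/t)^{A-C_1-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Take $e^\beta=\sqrt{1+\eps}$, and put $\eta:=\beta(1-e^{-\beta})>0$. Since $e^\beta-1\le\beta e^\beta$,
\[
\beta T-(e^\beta-1)\frac{q^{J-1}m}n\ge\eta T .
\]
Let $t:=c_0T/q$, where $c_0\in(0,1)$ will be chosen in terms of $\eps$. If $C_\eps$ is large in terms of $c_0$ and $\eta$, then $t\ge2$ and $(q-1)\ell<\eta T/2$. Since $T\ge q^{J-1}$, we have $J\le2+\log(t/c_0)$, and so $B\le C(1+\log(1/c_0))$. Thus $(q-1)C_0tB\le\eta T/2$ when $c_0$ is small enough. Theorem~\ref{thm:general} gives the upper bound.

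For the lower bound, $q^{J-1}m/n<T\le m$ implies $J\le\ell$. Apply Lemma~\ref{lem:lower} with the triple $(0,1,1)$ and $G=T$. The set has at most $Tq^{\ell-J}\le m$ keys, and $q^K\le qT$.
\end{proof}

\end{document}
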